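# Corrections to the Local Density Approximation for trapped superfluid fermions: finite superflow and error bounds for the Wigner-Kirkwood ħ expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The second-order semiclassical gap equation of Schuck, Urban and Viñas is extended from a real gap to a complex one. The superfluid velocity is kept to all orders, and rotation, spin imbalance and finite temperature are included. All $\hbar^2$ terms follow from one closed functional, and the error of the pairing density is shown to be $O(\hbar^4)$. The unexplained difference between the $\hbar$ expansion and the Local Phase Density Approximation is accounted for by an exact identity. For a trap without flow, at any $T>0$ and any scattering length, error bounds are also proved for the self-consistent gap. The second-order result is correct up to $O(\hbar^4)$ inside the superfluid region, and a Painlevé profile is correct up to $O(\hbar)$ everywhere, including the boundary with the normal gas. Explicit formulas are given for a harmonic trap.

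## 1 Introduction

Large superfluid Fermi systems without spatial symmetry are difficult to treat with the Hartree-Fock-Bogoliubov (HFB) equations. A common alternative is the Local Density Approximation (LDA), improved by gradient terms from the Wigner-Kirkwood $\hbar$ expansion. The $\hbar^2$ terms were found by Taruishi and Schuck [1] and rederived in [2–4].

Schuck, Urban and Viñas [5] turned these terms into a differential equation for the gap at finite temperature. They compared it with the Local Phase Density Approximation (LPDA) of Simonucci and Strinati [6]. Three questions remained open. The equation holds only for a real gap. Its coefficient of $\nabla^2\Delta$ differs from that of the LPDA, for which [5] offers only a conjecture. Finally, its accuracy was tested only numerically.

Complex gaps that vary slowly as a whole were treated in [2], for weak coupling in [7, 8], and across the BCS-BEC crossover by Klimin et al. [9]. The superfluid velocity is then itself a small quantity. At $T=0$ and below pair breaking, there are effective theories for the phase with gradient corrections [10]. Urban and Schuck [11] kept a finite velocity by separating the phase before expanding, an idea that we adopt, but they did not go to order $\hbar^2$. To our knowledge, the $\hbar^2$ terms at finite velocity and temperature have not been given.

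The rigorous results of [12, 13] concern the vicinity of $T_c$, with weak or vanishing external fields. They do not cover a trap that changes the gap by an amount of order one. For the Gross-Pitaevskii equation, the edge of a trapped cloud is described by the second Painlevé equation [14], as proved in [15, 16]. Our approximate solution is modelled on that work.

Section 2 derives the gap equation with flow and explains its relation to the LPDA. Section 3 proves the bounds on the self-consistent gap. Section 4 treats the harmonic trap, and section 5 concludes. Two appendices contain the technical estimates.

## 2 The full ħ expansion with a complex gap

### 2.1 Second-order grand potential in phase space

We set $m=1$ and write $\langle\cdots\rangle=\int d^3p/(2\pi)^3\cdots$. Densities are measured in units of $\hbar^{-3}$, so that the coupling is $g=4\pi a_F/\hbar$. The limit $\hbar\to0$ at fixed $g$ describes a wide trap at fixed $k_Fa_F$ and $T/\mu$.

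The HFB Hamiltonian is

$$\mathcal H=\begin{pmatrix}h-\zeta&\Psi\\ \Psi^*&-h^*-\zeta\end{pmatrix},\qquad \Psi=\Delta\,e^{2i\theta/\hbar},\tag{1}$$

where $h$ has the Wigner transform $\gamma(\mathbf p-\mathbf A)^2/2+U-\mu$. Here $\gamma=m/m^*$, $\zeta$ is a Zeeman field, and the vector potential $\mathbf A$ can describe a rotation. Conjugation with $e^{i\tau_3\theta/\hbar}$ turns the Wigner transform of $\mathcal H$ exactly into $\eta+\Delta\tau_1+\xi\tau_3$, with

$$\xi=\frac{\gamma p^2}{2}+X,\quad \eta=\mathbf p\cdot\mathbf v-\zeta,\quad \mathbf v=\gamma(\nabla\theta-\mathbf A),\quad X=U-\mu+\frac{v^2}{2\gamma}.\tag{2}$$

The velocity $\mathbf v$ is of order $\hbar^0$.

Let lower indices denote the derivatives $\partial_a=(\nabla_r,\nabla_p)$, and upper ones $\partial^a=(\nabla_p,-\nabla_r)$. Then $\partial_a\partial^a=0$, and operator products become

$$A\star B=AB+\tfrac{i\hbar}{2}\{A,B\}-\tfrac{\hbar^2}{8}\{A,B\}_2+\dots,\qquad \{A,B\}=A_aB^a,\quad\{A,B\}_2=A_{ab}B^{ab}.$$

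We need $\Lambda[M]=\ln\det M$ for $M=\mathcal H-i\omega$, where $\omega$ is a Matsubara frequency. As a series in $\hbar$, it is defined by $\delta\Lambda=\int d\Gamma\,{\rm tr}(M^{-1}_\star\delta M)$ for variations of compact support, with $d\Gamma=d^3r\,d^3p/(2\pi)^3$. It is additive under $\star$ products.

For a scalar $D$, solving $D\star D_\star^{-1}=1$ gives

$$D_\star^{-1}=\frac1D+\frac{\hbar^2}{8}\Big(\frac{2D_{ab}D^aD^b}{D^4}-\frac{\{D,D\}_2}{D^3}\Big)+\dots$$

This is the variational derivative of the familiar expression

$$\Lambda[D]=\int d\Gamma\Big[\ln D+\frac{\hbar^2}{48}\frac{\{D,D\}_2}{D^2}\Big].\tag{3}$$

The matrix problem reduces to (3) by squaring, as for the Dirac operator. Put $y=(\eta-i\omega,\Delta,\xi)$, with a scalar product of signature $(+,-,-)$. Then

$$D=y\cdot y=(\eta-i\omega)^2-E^2,\qquad E^2=\xi^2+\Delta^2 .$$

The matrix $\tilde M=\tau_2M\tau_2$ has the same determinant as $M$, and

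$$M\star\tilde M=D+\hbar N_1-\tfrac{\hbar^2}{8}\,y_{ab}\cdot y^{ab}+\dots,\qquad N_1=-i\tau_1\{\eta,\Delta\}-i\tau_3\{\eta,\xi\}-\tau_2\{\Delta,\xi\}.$$

The matrix $N_1$ is traceless, and $N_1^2=Q/2$ with $Q=(y_a\cdot y_b)(y^a\cdot y^b)$. Expanding the logarithm around $D$, we find for the $\hbar^2$ term of the integrand of $\Lambda[M]=\frac12\Lambda[M\star\tilde M]$

$$\frac{\{D,D\}_2}{48D^2}-\frac{Z_1}{8}-\frac{Q}{4D^2}=\frac{Z_2+2Z_3}{12}-\frac{Z_1}{8}-\frac{Q}{6D^2},\tag{4}$$

where

$$Z_1=\frac{y_{ab}\cdot y^{ab}}{D},\qquad Z_2=\frac{(y\cdot y_{ab})(y\cdot y^{ab})}{D^2},\qquad Z_3=\frac{(y\cdot y_{ab})(y^a\cdot y^b)}{D^2}.$$

With $Z_4=(y^a\cdot y_{ab})(y\cdot y^b)/D^2$ and $R=(y\cdot y_a)(y\cdot y_b)(y^a\cdot y^b)$, there are two total derivatives,

$$\partial^a\frac{y_{ab}\cdot y^b}{D}=Z_1-2Z_4,\qquad \partial_a\frac{(y\cdot y_b)(y^a\cdot y^b)}{D^2}=\frac{Q}{D^2}+Z_3-Z_4-\frac{4R}{D^3}.$$

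They allow us to replace $Z_3$ by $Z_1/2-Q/D^2+4R/D^3$. Expression (4) then becomes $(2Z_2-Z_1)/24-(QD-2R)/(3D^3)$.

In three dimensions, the antisymmetric matrix $\{y^i,y^j\}$ is dual to a vector. Lagrange's identity for this vector and $y$ gives $QD-2R=2J^2$, where

$$J=(\eta-i\omega)J_1+J_0,\qquad J_1=\{\Delta,\xi\},\qquad J_0=\Delta\{\xi,\eta\}+\xi\{\eta,\Delta\}.$$

We arrive at

$$\Lambda[M]=\int d\Gamma\Big[\ln D-\frac{\hbar^2}{48}\frac{\partial^2\ln D}{\partial y^i\partial y^j}\{y^i,y^j\}_2-\frac{2\hbar^2}{3}\frac{J^2}{D^3}\Big].\tag{5}$$

As a check, take one dimension with $\Delta=x$, $\xi=p$ and $\eta=0$. The spectrum is $0,\pm\sqrt{2\hbar n}$. Both the Euler-Maclaurin formula and the last term of (5) give the correction $-\hbar/(6\omega^2)$.

The quasiparticle grand potential is $-T\sum_\omega\Lambda$. With $f$ the Fermi function, the sums are expressed through

$$W=\xi-E-T\sum_\pm\ln\big(1+e^{-(E\pm\eta)/T}\big),\qquad K=-T\sum_\omega\frac1D=\frac{1-f(E+\eta)-f(E-\eta)}{2E}.$$

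Subscripts on $W$ and $K$ denote partial derivatives, and primes on $K$ denote $\partial/\partial E^2$. We have

$$T\sum_\omega D^{-2}=-K',\qquad T\sum_\omega D^{-3}=-\tfrac12K'',\qquad T\sum_\omega(\eta-i\omega)D^{-3}=\tfrac14K'_\eta .$$

The complete $\hbar^2$ term of the grand potential is therefore

$$\mathcal F_2=-\int d\Gamma\Big[\frac{W_{ij}\{y^i,y^j\}_2}{48}+\frac{(2K'+E^2K'')J_1^2-K'_\eta J_1J_0+K''J_0^2}{3}\Big].\tag{6}$$

For the functions (2), with gradients taken at fixed $\mathbf p$,

$$\tfrac12W_{ij}\{y^i,y^j\}_2=\gamma W_{\xi i}\nabla^2y^i-W_{\xi\xi}(\mathbf p\cdot\nabla\gamma)^2-2W_{\xi\eta}\nabla\gamma\cdot(\mathbf p\cdot\nabla)\mathbf v-W_{\eta\eta}\,\partial_kv_l\,\partial_lv_k,$$

$$J_1=\gamma\,\mathbf p\cdot\nabla\Delta,\qquad J_0=\Delta(\mathbf v\cdot\nabla\xi-\gamma\,\mathbf p\cdot\nabla\eta)-\xi\,\mathbf v\cdot\nabla\Delta .\tag{7}$$

### 2.2 Local densities and the gap equation

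We now take $\gamma=1$ and collect the fields in $\phi^\alpha=(X,\Delta,\mathbf v,\zeta)$. Let $w(\phi)=\langle W+\Delta^2/p^2\rangle$ be the regularized quasiparticle grand potential of uniform matter. One integration by parts in (6) gives

$$\mathcal F=\int d^3r\Big[-\frac{\Delta^2}{g}+w+\hbar^2\mathcal L\Big],$$

$$\boxed{\mathcal L=\frac{w_{X\alpha\beta}\nabla\phi^\alpha\cdot\nabla\phi^\beta+w_{\zeta\zeta}\,\partial_kv_l\,\partial_lv_k}{24}-\frac{\big\langle(2K'+E^2K'')J_1^2-K'_\eta J_1J_0+K''J_0^2\big\rangle}{3}}\tag{8}$$

Here $J_1=\mathbf p\cdot\nabla\Delta$ and

$$J_0=\Delta(\mathbf v\cdot\nabla X+\mathbf p\cdot\nabla\zeta-p_kp_l\partial_kv_l)-\xi\,\mathbf v\cdot\nabla\Delta .$$

All local densities follow from

$$\mathcal D_\alpha=w_\alpha+\hbar^2\Big[\frac{\partial\mathcal L}{\partial\phi^\alpha}-\partial_k\frac{\partial\mathcal L}{\partial(\partial_k\phi^\alpha)}\Big].$$

The density is $n=\mathcal D_X$, the polarization is $-\mathcal D_\zeta$, and the current is $\mathbf j=n\mathbf v+\mathcal D_{\mathbf v}$. The pairing density $\kappa$, with the factor $e^{2i\theta/\hbar}$ removed, satisfies

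$${\rm Re}\,\kappa=-\tfrac12\mathcal D_\Delta+O(\hbar^4),\qquad \Delta\,{\rm Im}\,\kappa=\tfrac{\hbar}{4}\nabla\cdot\mathbf j+O(\hbar^5).\tag{9}$$

Appendix A proves these error estimates, uniformly in $\mathbf r$, for $T>0$ and fields $\phi^\alpha$ that are bounded together with all their derivatives. No condition on the size of $v$ is needed, so gapless regions are included.

The gap equation $\kappa=-\Delta/g$ becomes

$$\mathcal D_\Delta=2\Delta/g,\qquad\nabla\cdot\mathbf j=0 .\tag{10}$$

Equations (8) and (10) extend the differential equation of [5] to a complex gap.

Slow flow through a uniform, unpolarized gas provides two further checks. With $\sigma_{kl}=(\partial_kv_l+\partial_lv_k)/2$, eq. (8) reduces to

$$\mathcal L=-\frac{w_{\zeta\zeta}}{24}(\nabla\times\mathbf v)^2-\frac{\Delta^2\langle p^4K''\rangle}{45}\big(2\sigma_{kl}\sigma_{kl}+\sigma_{kk}\sigma_{ll}\big).$$

For $\Delta=0$ this is Landau diamagnetism. For a transverse wave of wave number $q$ at weak coupling, it gives the known expansion of the BCS current kernel. This is proportional to $\sum_\omega\rho^{-3}[1-(\hbar qv_F)^2/(20\rho^2)]$, with $\rho^2=\omega^2+\Delta^2$.

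### 2.3 Real gap and the LPDA

For $\mathbf v=0$ and $\zeta=0$, the coefficient of $(\nabla\Delta)^2$ in (8) is

$$Y_1=\frac{w_{X\Delta\Delta}}{24}-\frac{\langle p^2(2K'+E^2K'')\rangle}{9}=Y_\perp+\frac29\Delta^2\langle p^2\xi^2K'''\rangle,\qquad Y_\perp=-\frac{\langle p^2K'\rangle}{6}>0 .\tag{11}$$

We used $W_\Delta=-2\Delta K$ and the partial integration $\langle B\rangle=-\langle p^2\partial_\xi B\rangle/3$. The coefficients $Y_1$ and $Y_\perp$ agree with the amplitude and phase stiffnesses of [9].

The pairing density is $\Delta\,\mathcal I_0+\hbar^2\kappa_2$, with $\mathcal I_0=\langle K-p^{-2}\rangle$ and

$$\kappa_2=Y_1\nabla^2\Delta+Y_2(\nabla\Delta)^2+Y_3\nabla^2U+Y_4(\nabla U)^2+Y_7\nabla U\cdot\nabla\Delta,\tag{12}$$

$$Y_2=\tfrac12\partial_\Delta Y_1,\qquad Y_7=\partial_XY_1,\qquad Y_3=\tfrac1{24}w_{XX\Delta},\qquad Y_4=\tfrac12\partial_XY_3 .$$

This is the equation of [5], whose coefficients are $Y_i^\kappa=\hbar^2Y_i$. All five are thus determined by $w$ and $Y_1$.

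To compare with the LPDA, expand uniform matter in $v$ at fixed $U$ and $\Delta$. The function $\mathcal I_0$ changes by $-\mathcal I_1v^2$, where

$$\mathcal I_1=-\tfrac12\big\langle K_\xi+\tfrac13p^2K_{\eta\eta}\big\rangle=\Big\langle\frac{\xi(1-2f)}{4E^3}+\frac{\xi f'}{2E^2}+\frac{p^2f''}{6E}\Big\rangle .$$

This is precisely the function $\mathcal I_1$ of [6], so that $Y_{\rm LPDA}=\mathcal I_1/4$.

Now insert $K=T\sum_\omega1/d$ with $d=(\omega+i\eta)^2+E^2$, and integrate the term $K_\xi$ by parts. At $\eta=0$ this gives $\mathcal I_1=\frac13\langle p^2\,T\sum_\omega(2d^{-2}-4\Delta^2d^{-3})\rangle$. Hence

$$Y_{\rm LPDA}=\frac{\partial(\Delta^2Y_\perp)}{\partial\Delta^2}=\frac18\frac{\partial n_s}{\partial\Delta^2},\qquad Y_1-Y_{\rm LPDA}=\frac{\Delta^2}{9}\big\langle(\mu-U-2\xi)K''\big\rangle,\tag{13}$$

where $n_s=8\Delta^2Y_\perp$ is the superfluid density. The second identity follows from (11) by partial integration with $B=\xi K''$.

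For a slowly varying gap $\Psi=\Delta e^{i\varphi}$ with $\mathbf A=0$, eq. (9) therefore reads, to order $\hbar^2$,

$${\rm Re}\,\kappa=\Delta\mathcal I_0+\hbar^2\big[\kappa_2-Y_{\rm LPDA}\Delta(\nabla\varphi)^2\big],\qquad \Delta\,{\rm Im}\,\kappa=\hbar^2\nabla\cdot(Y_\perp\Delta^2\nabla\varphi).$$

Three different coefficients appear, whereas the LPDA term $Y_{\rm LPDA}\nabla^2\Psi$ uses one for all three purposes. It describes correctly the reduction of the gap by a slow uniform flow. It has the wrong coefficient for $\nabla^2\Delta$ and in the continuity equation. This confirms the conjecture of [5] that the discrepancy comes from the phase gradients.

The three coefficients coincide for $\Delta\to0$ at $T>0$. At weak coupling and $T=0$ they are, to leading order, in the ratio $Y_\perp:Y_1:Y_{\rm LPDA}=3:1:0$.

## 3 Accuracy of the self-consistent gap

A small error in $\kappa$ need not imply a small error in $\Delta$, because the linearized LDA equation is singular where the gap closes. We now bound the error of $\Delta$ itself. In this section $\gamma=1$, $\mathbf A=0$, $\zeta=0$ and $T>0$, the gap is real, and $1/g$ is arbitrary. The letters $c$ and $C$ denote positive constants independent of $\hbar$.

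### 3.1 Uniform approximation and error bounds

Let $\Phi(\mathbf r,u)=1/g+\mathcal I_0$, evaluated at $\Delta^2=u$. This function is smooth for $u>-\pi^2T^2$ and tends to $-\infty$ as $u\to\infty$. It satisfies

$$\partial_u\Phi=\langle K'\rangle<0,\qquad \partial_U\Phi=\langle K_\xi\rangle=-\langle K/p^2\rangle<0 .$$

The LDA superfluid region is $\mathcal S=\{\Phi(\mathbf r,0)>0\}$. We assume that:

- $U$ and all its derivatives are bounded;
- $\mathcal S$ is not empty, and $\Phi(\mathbf r,0)\le-c$ outside some ball;
- $\nabla U\ne0$ wherever $\Phi(\mathbf r,0)=0$.

Near the closure of $\mathcal S$, let $u_0(\mathbf r)$ be the root of $\Phi=0$. It vanishes linearly on $\partial\mathcal S$. Continue it outward as a smooth negative function that is constant far away. Then

$$\Phi=\beta(\mathbf r,u)\,(u_0-u),$$

with $\beta$ smooth and $\beta\ge c$ for bounded $u\geq0$. Inside $\mathcal S$, the perturbative solution of the second-order equation is $\Delta_0+\hbar^2\Delta_2$, with

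$$\Delta_0=\sqrt{u_0},\qquad\Delta_2=-\frac{\kappa_2[\Delta_0]}{2\Delta_0^2\langle K'\rangle}.\tag{14}$$

For the boundary we need the Hastings-McLeod solution [17] of $\nu''=\nu(\nu^2-t)$. It is positive and decays faster than exponentially as $t\to-\infty$. As $t\to+\infty$, it behaves as $\nu=t^{1/2}[1+O(t^{-3})]$. These asymptotics may be differentiated, and $\inf(3\nu^2-t)>0$ (Proposition 2.1 and Lemma 2.2 of [15], after a rescaling). Consequently

$$3\nu^2-t\ge c\,(1+\nu^2).\tag{15}$$

Define

$$\Delta_a=\sqrt\varepsilon\;\nu(u_0/\varepsilon),\qquad\varepsilon=\hbar^{2/3}e(\mathbf r).\tag{16}$$

Here $e$ is any smooth positive function, constant far away, with $e^3=Y_1|\nabla u_0|^2/\beta$ on $\partial\mathcal S$ at $u=0$.

We prove that **for small $\hbar$ the full HFB gap equation has a solution $\Delta\ge0$ with**

$$\sup_{\mathbb R^3}|\Delta-\Delta_a|\le C\hbar,\qquad \sup_B|\Delta-\Delta_0-\hbar^2\Delta_2|\le C_B\hbar^4\tag{17}$$

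**for every compact set $B\subset\mathcal S$.**

### 3.2 Residual of the approximation

Let $\mathcal R[\Delta]=\Delta/g+\kappa[\Delta]$, where $\kappa[\Delta]$ is the exact pairing density. We first show that

$$\sup|\mathcal R[\Delta_a]|\le C\hbar^{5/3}.\tag{18}$$

In the variable $\mathbf r'=\mathbf r/\hbar^{2/3}$, Planck's constant becomes $\hbar'=\hbar^{1/3}$. All $\mathbf r'$ derivatives of $U$ and $\Delta_a$ of order at least one are $O(\hbar^{1/3})$. For $\Delta_a$, this holds because all derivatives of $\sqrt e\,\nu(s/e)$ with respect to $s$ and $e$ are bounded.

Appendix A therefore applies with $\hbar'$ in place of $\hbar$. Each term of fourth order contains a derivative and is $O(\hbar'^4\hbar^{1/3})$. The remainder is $O(\hbar'^6)$. Thus

$$\mathcal R[\Delta_a]=\Delta_a\Phi+\hbar^2\kappa_2[\Delta_a]+O(\hbar^{5/3}).$$

We have $\nabla\Delta_a=O(\hbar^{-1/3})$. Also $Y_2=O(\Delta_a)$, and $\nu\nu'^2$ is bounded. All terms of $\hbar^2\kappa_2$ except the first are therefore $O(\hbar^{5/3})$. With $t=u_0/\varepsilon$,

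$$\nabla^2\Delta_a=\varepsilon^{-3/2}\nu''|\nabla u_0|^2+O(\hbar^{-1/3}),\qquad \Delta_a\Phi=-\beta\varepsilon^{3/2}\nu'' .$$

It follows that

$$\mathcal R[\Delta_a]=\varepsilon^{3/2}\nu''(t)\big[Y_1|\nabla u_0|^2e^{-3}-\beta\big]+O(\hbar^{5/3}).$$

By the choice of $e$, the bracket is $O(|u_0|+\Delta_a^2)=O(\varepsilon(1+|t|))$. Since $(1+|t|)\nu''$ is bounded, (18) follows.

### 3.3 Contraction property of the HFB iteration

We use the coordinate $x=\mathbf r/\hbar$. Let $\sum'$ denote $T\sum_{|\omega|\le\omega_c}$, with a cutoff $\omega_c\ge\hbar^{-8}$. By appendix A, the cutoff changes the residuals by only $O(\hbar^4)$. All constants below are independent of $\omega_c$.

Since $\mathcal H$ is real and symmetric, and $\tau_2\mathcal H\tau_2=-\mathcal H$, its resolvent has the form

$$\mathcal G=(\mathcal H-i\omega)^{-1}=\begin{pmatrix}G&F\\ \bar F&-\bar G\end{pmatrix},\qquad G(y,x)=G(x,y),\quad F(y,x)=\bar F(x,y).$$

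The gap equation is $\Delta=\mathcal T[\Delta]$, where

$$\mathcal T[\Delta](x)=g_c\sum{}'F(x,x),\qquad 1/g_c=C_c-1/g>0,$$

and $C_c$ is the counterterm (A1). Note that $\mathcal T[\Delta]-\Delta=g_c\mathcal R[\Delta]$.

The off-diagonal elements of $[\tau_3,\mathcal G]=-\mathcal G[\tau_3,\mathcal H]\mathcal G$ and of $\delta\mathcal G=-\mathcal G\,\delta\mathcal H\,\mathcal G$ give

$$F(x,x)=\int d^3y\,(|G|^2+|F|^2)\,\Delta(y),\qquad \delta F(x,x)=\int d^3y\,(|G|^2-|F|^2)\,\delta\Delta(y),\tag{19}$$

with the kernels taken at $(x,y)$. The first identity extends the positivity of the linearized gap kernel [18]. It shows that $\mathcal T$ preserves $\Delta\ge0$.

The second identity shows that $\mathcal T$ is a contraction in the supremum norm on any convex set where

$$\mathsf m(x)=\frac1{g_c}-\sum{}'\int d^3y\,\big||G|^2-|F|^2\big|$$

has a positive lower bound $\mathsf m_*$. The contraction factor is $1-g_c\mathsf m_*$.

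**Uniform matter.** Here $\int(|G|^2+|F|^2)=\langle(\omega^2+E^2)^{-1}\rangle$, so that

$$\mathsf m=-\Phi+\Theta+O(\hbar^4),\qquad\Theta=2T\sum_\omega\int d^3y\,\min(|G|^2,|F|^2).$$

The function $\Theta$ is continuous. It is positive for $\Delta>0$, because $G$ and $F$ are then nonzero analytic functions of $|x-y|$.

As $\Delta\to0$, $G$ tends to a spherical wave without zeros, while $F=O(\Delta)$. Dominated convergence, with the bounds (B1), gives

$$\frac{\Theta}{\Delta^2}\to2T\sum_\omega\langle(\omega^2+\xi^2)^{-2}\rangle=-2\partial_u\Phi ,$$

uniformly for bounded $U$.

Now evaluate $\mathsf m$ for uniform matter with the local values $U(\mathbf r)$ and $\Delta_a(\mathbf r)$. There are three cases.

- In a small fixed neighbourhood of $\partial\mathcal S$, we have $-\Phi+\Theta=\beta\varepsilon[(3+\vartheta)\nu^2-t]$. The quantity $|\vartheta|$ is as small as we wish if the neighbourhood and $\hbar$ are small, so (15) applies.
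- Further inside, $\Phi=O(\hbar^2)$ and $\Theta\ge c$.
- Further outside, $-\Phi\ge c$.

In all cases $\mathsf m\ge c(\hbar^{2/3}+\Delta_a^2)$.

**The trapped system.** Let $\mathcal B$ be the set of continuous functions $\Delta\ge0$ with $\sup|\Delta-\Delta_a|\le\rho$, where $\rho=c_0\hbar^{1/3}$. We have $|\nabla_xU|\le C\hbar$ and $|\nabla_x\Delta_a|\le C\hbar^{2/3}$. By (B2), for $\Delta\in\mathcal B$, $\mathsf m(x)$ differs from its value in uniform matter by at most

$$C[\hbar+\rho(\Delta_a+\rho)]\le C\hbar+C'c_0(\hbar^{2/3}+\Delta_a^2).$$

Choosing first $c_0$ and then $\hbar$ small, we obtain on all of $\mathcal B$

$$\mathsf m(x)\ge c\,(\hbar^{2/3}+\Delta_a(x)^2).\tag{20}$$

We can thus take $\mathsf m_*=c\hbar^{2/3}$. By (18), $\sup|\mathcal R[\Delta_a]|\le\mathsf m_*\rho$, so $\mathcal T$ maps $\mathcal B$ into itself. It has exactly one fixed point there, and

$$\sup|\Delta-\Delta_a|\le\sup|\mathcal R[\Delta_a]|/\mathsf m_*\le C\hbar .$$

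This is the first bound in (17). In particular, the ordinary HFB iteration started from $\Delta_a$ converges to this solution.

### 3.4 The interior and removal of the cutoff

Take a smooth function $\chi$, with compact support in $\mathcal S$, that equals one in a neighbourhood of $B$. Set

$$\Delta_b=\Delta_a+\chi\,(\Delta_0+\hbar^2\Delta_2-\Delta_a).$$

Then $\Delta_b-\Delta_a=O(\hbar^2)$ together with its derivatives, so $\Delta_b\in\mathcal B$. Apply appendix A with $\hbar'$ and $N=12$. The terms of the expansion are local, so (14) gives $\mathcal R[\Delta_b]=O(\hbar^4)$ near $B$.

By (19), the difference $\delta=\Delta-\Delta_b$ obeys

$$\frac{|\delta(x)|}{g_c}\le\int d^3y\,k(x,y)|\delta(y)|+|\mathcal R[\Delta_b](x)|,\tag{21}$$

where $k$ is the average of $\sum'\big||G|^2-|F|^2\big|$ along the segment from $\Delta_b$ to $\Delta$. By (20), $1/g_c-\int k\ge c$ near $B$.

Fix a point $x_0$ of $B$, and let $q(x)=\exp(\alpha\sqrt{1+|x-x_0|^2})$. For small $\alpha$, eq. (B3) gives

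$$\int d^3y\,k(x,y)[q(y)-q(x)]\le C\alpha\,q(x).$$

Choose $\alpha$ so that $C\alpha\le c/2$. The function $|\delta|/q$ attains its maximum $\delta_*$ at some point $x$.

If $x$ lies in the neighbourhood of $B$, then (21) gives $\frac c2\delta_*q(x)\le C\hbar^4$. Otherwise $|x-x_0|\ge c/\hbar$, and $\delta_*$ is exponentially small in $1/\hbar$. In both cases $|\delta(x_0)|\le e^\alpha\delta_*\le C\hbar^4$, which is the second bound in (17).

It remains to let $\omega_c\to\infty$ at fixed $\hbar$. For small $a$, the translate $\Delta(\cdot+a)$ lies in $\mathcal B$ and solves the equation for the translated trap. By appendix B, its residual in the original trap is at most $C\hbar|a|$. The contraction property then gives

$$|\Delta(x+a)-\Delta(x)|\le C\hbar|a|/\mathsf m_* .$$

The solutions are thus equicontinuous, and a subsequence converges locally uniformly. By the last paragraph of appendix B, the limit solves the gap equation without cutoff, in the sense of distributions. It inherits both bounds (17).

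## 4 Application to atoms in a harmonic trap

Consider the potential $\sum_i\Omega_i^2r_i^2/2$, flattened smoothly far outside the superfluid region. The assumptions of section 3 hold at every positive temperature below the LDA critical temperature of the trap centre.

On $\partial\mathcal S$, where the LDA gap vanishes, eqs. (16) and (17) give

$$\Delta=\nu(0)\,\hbar^{1/3}\,\frac{\big(Y_1\langle K_\xi\rangle^2|\nabla U|^2\big)^{1/6}}{|\langle K'\rangle|^{1/2}}+O(\hbar),\tag{22}$$

with the coefficients taken at $\Delta=0$. The largest error of the LDA is therefore of order $\hbar^{1/3}$.

In this layer $Y_1=Y_{\rm LPDA}$ to leading order. The additional term $\nabla U\cdot\nabla\Delta$ found in [5] scales as $\hbar^{5/3}$, like the neglected term $\hbar^4\nabla^4\Delta$. The advantage of the full second-order equation thus lies in the interior. There its error is $O(\hbar^4)$, while by (12) and (13) the perturbative solution of the LPDA in general has an error of order $\hbar^2$.

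Now let an axially symmetric trap rotate about its axis with frequency $\Omega_{\rm rot}$, without vortices. Then

$$\theta=0,\qquad \mathbf v=-\boldsymbol\Omega_{\rm rot}\times\mathbf r,\qquad X=\tfrac12\sum_i\Omega_i^2r_i^2-\mu .$$

Here $J_0=0$, and the continuity equation holds by symmetry. At the centre, the terms of $\kappa_2$ quadratic in $\nabla\mathbf v$ add up to $-w_{\Delta\zeta\zeta}(\partial_kv_l\partial_kv_l+\partial_kv_l\partial_lv_k)/48$, which vanishes for a rigid rotation. This leaves $\kappa_2=Y_1\nabla^2\Delta+Y_3\sum_i\Omega_i^2$.

Expanding the LDA equation around the centre gives

$$2\Delta_0\langle K'\rangle\nabla^2\Delta_0=-\langle K_\xi\rangle\sum_i\Omega_i^2+\tfrac23\langle p^2f''/E\rangle\,\Omega_{\rm rot}^2 .$$

The correction to the central gap is therefore

$$\Delta_2(0)=\frac{\big(Y_1\langle K_\xi\rangle-2\Delta_0\langle K'\rangle Y_3\big)\sum_i\Omega_i^2-\frac23Y_1\langle p^2f''/E\rangle\,\Omega_{\rm rot}^2}{4\Delta_0^3\langle K'\rangle^2}.\tag{23}$$

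For $\Omega_{\rm rot}=0$, eq. (17) shows that $\Delta_0+\hbar^2\Delta_2$ is the HFB gap at the centre up to $O(\hbar^4)$. For $\Omega_{\rm rot}\neq0$, eq. (23) is the perturbative solution of (10). When $Y_1>0$, it predicts a thermal reduction of the central gap by rotation, which the LDA misses entirely.

For weak coupling and $T\to0$, eq. (23) becomes

$$\frac{\Delta(0)}{\Delta_0}\simeq1-\Big(1+\frac{\pi}{4k_F|a_F|}\Big)\frac{\hbar^2\sum_i\Omega_i^2}{18\Delta_0^2}.$$

The LPDA gives no shift at this order. This is consistent with the numerical finding of [5] that, at $T=0$, the LPDA stays close to the LDA while the HFB gap is reduced.

## 5 Conclusions and Discussion

The whole $\hbar^2$ correction for a stationary Fermi superfluid is contained in eq. (6). It consists of a Hessian term, as in a normal system, and the square of one combination of Poisson brackets. It yields gap and continuity equations that hold at finite superfluid velocity, and it explains why the LPDA and the $\hbar$ expansion differ. Without flow, the bounds (17) establish the accuracy of the expansion for the self-consistent gap, at any positive temperature below the LDA transition and across the crossover.

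Some limitations remain.

- With flow, we have bounded the error of the pairing density, but not that of the self-consistent solution.
- Vortex cores are excluded, because $\mathbf v$ must be smooth.
- The constants in the bounds are not uniform as $T\to0$.
- We have shown uniqueness only within $\mathcal B$, at finite cutoff.
- As in the calculations of [5], the Hartree field and pair fluctuations are neglected.

## Appendix A: Remainder of the ħ expansion

Let $\gamma=1$ and $x=\mathbf r/\hbar$. The regularized pairing density is

$$\kappa=\lim_{\omega_c\to\infty}\Big[\sum{}'\mathcal G_{12}(x,x)-C_c\Delta\Big],\qquad C_c=\sum{}'\Big\langle\frac1{\omega^2+p^4/4}\Big\rangle+\Big\langle\frac{2f(p^2/2)}{p^2}\Big\rangle.\tag{A1}$$

In uniform matter, this is the usual subtraction of $\Delta/p^2$.

Put $\lambda=(1+p^4+\omega^2)^{1/4}$. Let $S^s$ be the class of functions with $|\partial_r^{\,i}\partial_p^{\,j}A|\le C_{ij}\lambda^{s-|j|}$, uniformly in $\omega$. Then $M\in S^2$. Both factors of $D=(\eta-i\omega+E)(\eta-i\omega-E)$ have modulus at least $c\lambda^2$, because $|\omega|\ge\pi T$ and $E-|\eta|\ge cp^2$ for large $p$.

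Solving $M\star\sum_k\hbar^k\mathcal G_k=1$ recursively therefore gives $\mathcal G_k\in S^{-2-k}$. The off-diagonal elements lie in $S^{-4-k}$, since each of their terms contains $\Delta\in S^0$, or a derivative of it, in place of a diagonal element of $M$.

Transposition leaves $M$ unchanged and reverses the sign of $\hbar$ in $\star$. Hence $\mathcal G_k$ is symmetric for even $k$ and antisymmetric for odd $k$. After summing over $\pm\omega$, even orders contribute only to ${\rm Re}\,\kappa$ and odd orders only to ${\rm Im}\,\kappa$.

We use the composition theorem of the Weyl calculus ([19], Theorem 18.5.4, for the metric $\hbar^2dx^2+dp^2/\lambda^2$). For $A\in S^s$ and $B\in S^{s'}$, it states that the series for $A\star B$, truncated before order $N$, has a remainder in $\hbar^NS^{s+s'-N}$.

For $P=\sum_{k<N}\hbar^k\mathcal G_k$, it gives $MP=1+\hbar^Nb$ and $PM=1+\hbar^Nb'$, with $b,b'\in S^{-N}$. Therefore

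$$\mathcal G=P-\hbar^NPb+\hbar^{2N}b'\,\mathcal G\,b .$$

Integration by parts in $\mathbf p$ shows that an element of $S^{-s}$ with $s>3$ has a kernel bounded by

$$C|\omega|^{(3-s)/2}\big(1+|\omega|^{1/2}|x-y|\big)^{-2}.$$

In the last term we use this bound together with $\|\mathcal G\|\le1/|\omega|$ and the Cauchy-Schwarz inequality. For $N\ge4$ we obtain

$$|\mathcal G(x,x)-P(x,x)|\le C\hbar^N|\omega|^{(1-N)/2},$$

which is summable over $\omega$.

The term of order $k$ is $\langle(\mathcal G_k)_{12}\rangle=O(|\omega|^{-(1+k)/2})$, which is summable for $k\ge2$. For $k=0$, the leading part cancels against $C_c\Delta$. For $k=0$ and $k=1$, the part of order $\lambda^{-5}$ is odd in $\mathbf p$ and integrates to zero. What remains is $O(|\omega|^{-3/2})$.

Thus $\kappa$ has an asymptotic expansion to all orders, whose terms are local expressions in the fields. A finite cutoff changes $\kappa$ by $O(\omega_c^{-1/2})$. The constants depend only on $T$ and on bounds for finitely many derivatives of the fields.

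By the definition of $\Lambda$, the terms of the expansion are the variational derivatives of (5). The $\Delta$-dependent part of the $\hbar^2$ term is $O(\lambda^{-6})$, so it may be summed and integrated over $\mathbf p$ without boundary terms. The $\Delta$-independent part does not depend on $\theta$, by gauge invariance. Varying $\Psi=\Delta e^{2i\theta/\hbar}$ changes the quasiparticle grand potential by

$$-\int d^3r\,\big[2\,{\rm Re}\,\kappa\;\delta\Delta+(4/\hbar)\,\Delta\,{\rm Im}\,\kappa\;\delta\theta\big].$$

Comparison with (8) gives (9).

## Appendix B: Estimates for the Green's functions

Let $V=U-\mu$ and $\Delta$ be real and bounded, and put $\ell=|x-y|$ and $s=\sqrt{|\omega|}$. The free resolvent $\mathcal G^0$, for $V=\Delta=0$, has entries of modulus at most $e^{-s\ell}/(2\pi\ell)$. The convolution of two functions $e^{-cs\ell}/\ell$ equals $2\pi e^{-cs\ell}/(cs)$. Hence, for large $|\omega|$, the Born series converges and gives $|\mathcal G|\le Ce^{-cs\ell}/\ell$.

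For the finitely many other frequencies, write $\mathcal V=V\tau_3+\Delta\tau_1$ and

$$\mathcal G=\mathcal G^0-\mathcal G^0\mathcal V\mathcal G^0+\mathcal G^0\mathcal V\mathcal G\mathcal V\mathcal G^0 .$$

The operator $e^{a\cdot x}\mathcal Ge^{-a\cdot x}$ is bounded for small $|a|$. Indeed, the conjugation adds to $\mathcal H$ a small first-order operator, and $\nabla\mathcal G$ is bounded (the Combes-Thomas argument [20]). The rows of $\mathcal G^0$ are square integrable with exponential weights, so the same kernel bound follows.

Define $\|u\|_x=\sup_ye^{-c'|x-y|}|u(y)|$, with $c'$ small. From $F=(h-i\omega)^{-1}\Delta\bar G$ we obtain, after decreasing $c$,

$$|G|\le C\,\frac{e^{-cs\ell}}{\ell},\qquad|F|\le C\|\Delta\|_x\frac{e^{-cs\ell}}{s}.\tag{B1}$$

Now vary $V$ and $\Delta$, and use $\delta\mathcal G=-\mathcal G\,\delta\mathcal V\,\mathcal G$. In $\delta G$, every term containing $\delta\Delta$ also contains $F$. Therefore

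$$|\delta G|\le C\big(\|\delta V\|_x+\|\Delta\|_x\|\delta\Delta\|_x\big)\frac{e^{-cs\ell}}{s},\qquad|\delta F|\le C\big(\|\delta V\|_x+\|\delta\Delta\|_x\big)\frac{e^{-cs\ell}}{s}.$$

The variations of $|G|^2$ and $|F|^2$ are then bounded by

$$C\big(\|\delta V\|_x+\|\Delta\|_x\|\delta\Delta\|_x\big)\frac{e^{-cs\ell}}{s\ell}.$$

The integral of the last factor over $y$ is $O(|\omega|^{-3/2})$, which is summable. Integrating along a segment gives, uniformly in $\omega_c$,

$$|\mathsf m_1(x)-\mathsf m_2(x)|\le C\big[\|V_1-V_2\|_x+(\|\Delta_1\|_x+\|\Delta_2\|_x)\|\Delta_1-\Delta_2\|_x\big].\tag{B2}$$

Combined with the first identity in (19), the same estimate shows that changing $V$ at fixed $\Delta$ changes $\kappa$ by at most $C\sup|\delta V|$.

Comparison with $V=\Delta=0$ also shows that the kernel $k$ of (21) has the form $k=k_0(\ell)+k_1(x,y)$, with $k_0=\sum'|G^0|^2$ and

$$\int d^3y\;e^{c'\ell}\big(\ell^2k_0+|k_1|\big)\le C.\tag{B3}$$

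The weight $q$ of section 3.4 satisfies $|\nabla q|+|\nabla\nabla q|\le C\alpha q$. The linear term of its Taylor expansion drops out against the radial kernel $k_0$. This gives the inequality used there.

Finally, by (19), the pairing density with cutoff is the sum of $\int d^3y\,k_0\,[\Delta(y)-\Delta(x)]$ and a remainder that converges absolutely as $\omega_c\to\infty$. The remainder is continuous under bounded, locally uniform convergence of $\Delta$, by the estimates above. The first part converges when applied to smooth test functions, by (B3). One may therefore pass to the limit in the gap equation.

## References

1. K. Taruishi, P. Schuck, Z. Phys. A **342**, 397 (1992).
2. C. A. Ullrich, E. K. U. Gross, Aust. J. Phys. **49**, 103 (1996).
3. A. Csordás, O. Almásy, P. Szépfalusy, Phys. Rev. A **82**, 063609 (2010).
4. J. C. Pei, N. Fei, Y. N. Zhang, P. Schuck, Phys. Rev. C **92**, 064316 (2015).
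5. P. Schuck, M. Urban, X. Viñas, Eur. Phys. J. A **59** (2023), arXiv:2306.01472.
6. S. Simonucci, G. C. Strinati, Phys. Rev. B **89**, 054511 (2014).
7. N. R. Werthamer, Phys. Rev. **132**, 663 (1963).
8. Š. Kos, M. Stone, Phys. Rev. B **59**, 9545 (1999).
9. S. N. Klimin, J. Tempere, G. Lombardi, J. T. Devreese, Eur. Phys. J. B **88**, 122 (2015).
10. D. T. Son, M. Wingate, Ann. Phys. **321**, 197 (2006); J. L. Mañes, M. A. Valle, Ann. Phys. **324**, 1136 (2009).
11. M. Urban, P. Schuck, Phys. Rev. A **73**, 013621 (2006); **78**, 011601(R) (2008).
12. R. L. Frank, C. Hainzl, R. Seiringer, J. P. Solovej, J. Amer. Math. Soc. **25**, 667 (2012).
13. R. L. Frank, C. Hainzl, D. H. Ou Yang, arXiv:2605.26008.
14. F. Dalfovo, L. Pitaevskii, S. Stringari, Phys. Rev. A **54**, 4213 (1996).
15. C. Gallo, D. Pelinovsky, Asymptot. Anal. **73**, 53 (2011), arXiv:0911.3913.
16. G. D. Karali, C. Sourdis, Arch. Ration. Mech. Anal. **217**, 439 (2015).
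17. S. P. Hastings, J. B. McLeod, Arch. Ration. Mech. Anal. **73**, 31 (1980).
18. P. G. de Gennes, *Superconductivity of Metals and Alloys* (Benjamin, New York, 1966).
19. L. Hörmander, *The Analysis of Linear Partial Differential Operators III* (Springer, Berlin, 1985).
20. J. M. Combes, L. Thomas, Commun. Math. Phys. **34**, 251 (1973).
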